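\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\newcommand{\Heis}{\mathbb{H}_{\mathsf K}^n}
\newcommand{\ep}{\varepsilon}

\title[Invertible Homogeneous Metric Spaces]{A short proof of the M\"obius characterization of\\ Invertible Homogeneous Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freeman and Le Donne characterized the snowflakes of boundaries of non-compact rank-one symmetric spaces by isometric homogeneity and invertibility, or equivalently by $2$-point M\"obius homogeneity. We give a short proof of their theorem. It does not use the structure theory of self-similar homogeneous spaces, the classification of $2$-transitive Lie groups, or the rigidity theorem of Platis and Schroeder. One identity and one inequality for cross-ratios take their place. The outside tools that remain are the Gleason--Yamabe theorem and textbook facts about group actions and symmetric spaces.
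\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with recognizing the boundary of a rank-one symmetric space of non-compact type from its M\"obius geometry. Work on this and closely related questions includes \cite{Bou96,BS14,Fre14,PS17,FL21}. We focus on the characterization found by Freeman and Le Donne in \cite{FL21}, which assumes no group structure, no manifold structure, and no rectifiable curves.

The model spaces are the following. Let $\mathsf K$ be one of the normed division algebras $\mathsf R,\mathsf C,\mathsf H,\mathsf O$, and let $n\geq1$, with $n=1$ if $\mathsf K=\mathsf O$. Removing a point from the boundary of the $\mathsf K$-hyperbolic space of $\mathsf K$-dimension $n+1$ leaves the \emph{$\mathsf K$-Heisenberg group} $\Heis$. We write $\rho$ for its visual distance based at the removed point, also known as the Kor\'anyi--Cygan distance. All that we need to know about $(\Heis,\rho)$ is recorded in Fact~\ref{F:models}.

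\subsection{Results}
Our aim is to reprove the following result, which is \cite[Theorem 1.2]{FL21}. Definitions are given in Section~\ref{s:terms}.

\begin{theorem}[Freeman--Le Donne]\label{T:main}
For a complete, connected, locally compact, and unbounded metric space $X$, these four conditions are equivalent.
\begin{enumerate}
\item There is a M\"obius homeomorphism from some $(\Heis,\rho^\alpha)$, with $0<\alpha\leq1$, onto $X$.
\item There is an isometry from some $(\Heis,\rho^\alpha)$, with $0<\alpha\leq 1$, onto $X$.
\item $X$ is invertible and isometrically homogeneous.
\item $\hat X$ is $2$-point M\"obius homogeneous.
\end{enumerate}
\end{theorem}

The original proof first makes $X$ into a nilpotent Lie group, by means of \cite{CKLNO24} and \cite{Sie86}, so that $\hat X$ is a sphere. A lemma from \cite{Fre14} shows that the M\"obius group is locally compact. The classification of $2$-transitive Lie groups \cite{Tit55,Kra03} then identifies this group, and the rigidity theorems of \cite{PS17} identify the distance.

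We use none of these results, and we never construct a group law on $X$. The group is identified by means of the inequality \eqref{E:ineq}. It yields local compactness, and it yields a fixed point lemma (Lemma~\ref{L:fixed}) from which both semisimplicity and rank one follow. The distance is identified by means of the identity \eqref{E:identity}, which gives the following statement with no reference to the model spaces.

\begin{theorem}\label{T:rigid}
Suppose $d$ and $d'$ are complete and unbounded distances on a set $X$ that induce the same topology. If a group acts $2$-transitively on $\hat X$ and preserves the cross-ratios of both $d$ and $d'$, then $d=c\,(d')^\alpha$ on $X$ for some $c,\alpha>0$.
\end{theorem}

Apart from the theorems of Banach and Arzel\`a--Ascoli, the results we quote are the classical Facts~\ref{F:lc}, \ref{F:ss}, and~\ref{F:models}. The original proof also depends on these, either directly or through \cite{Kra03}.

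\subsubsection{Relation to earlier work}
Several of our steps have precedents. Lemma~\ref{L:formula} is well known; compare \cite[Section 2.2]{PS17}. The proof of Lemma~\ref{L:Lie} is Tits' argument, as presented in \cite[Section 2]{Kra03}. Inequality \eqref{E:ineq} is the usual source of the convergence property of M\"obius groups; compare \cite{BK02}. The identity \eqref{E:identity} is related to \cite[Proposition 2.1]{FL21}, where three inversions are combined into a dilation of factor $d(x,y)^2$. Theorem~\ref{T:rigid} is in the spirit of Otal's observation that translation lengths determine cross-ratios \cite{Ota92}. Finally, the M\"obius group could also be identified through the theory of locally compact hyperbolic groups \cite{CD14,CCMT15}, which we do not use.

\subsubsection{Structure of the paper}
Section~\ref{S:rigid} is elementary and proves Theorem~\ref{T:rigid}. Section~\ref{S:group} determines the identity component of the M\"obius group and ends with the proof of Theorem~\ref{T:main}.

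\subsection{Terminology}\label{s:terms}
A \emph{kernel} on a set $Z$ is a positive symmetric function $F$ on pairs of distinct points of $Z$. Its \emph{cross-ratios} are the numbers
\[[x,y,z,w]_F:=\frac{F(x,z)\,F(y,w)}{F(x,w)\,F(y,z)},\qquad x,y,z,w\text{ distinct}.\]
Given a set $X$, put $\hat X:=X\cup\{\infty\}$. A kernel $F$ on $\hat X$ is \emph{normalized} if $F(x,\infty)=1$ for every $x\in X$.

Let $(X,d)$ be an unbounded metric space. We regard $d$ as a normalized kernel on $\hat X$. This is the usual convention that factors involving $\infty$ are deleted from a cross-ratio. Fix $p\in X$ and write $|x|:=d(x,p)$. We topologize $\hat X$ so that $X$ is an open subspace and $x\to\infty$ means $|x|\to\infty$. The \emph{sphericalization} of $d$ is given by $s(\infty,\infty):=0$ and
\[s(x,y):=\frac{d(x,y)}{(1+|x|)(1+|y|)},\qquad s(x,\infty):=\frac1{1+|x|},\qquad x,y\in X.\]
It satisfies $s\leq1$ and has the same cross-ratios on $\hat X$ as $d$.

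A homeomorphism is \emph{M\"obius} if it preserves cross-ratios, and $\Mob(\hat X)$ is the group of M\"obius self-homeomorphisms of $\hat X$. An action is \emph{$2$-transitive} if it is transitive on ordered pairs of distinct points. We call $\hat X$ \emph{$2$-point M\"obius homogeneous} if $\Mob(\hat X)$ is $2$-transitive, and we call $X$ \emph{isometrically homogeneous} if $\Isom(X)$ is transitive. The stabilizer of a point $u$ in a group $\Gamma$ is denoted by $\Gamma_u$.

A \emph{similarity of factor $\lambda$} is a bijection that multiplies all distances by $\lambda$. A \emph{dilation} is a similarity with a fixed point. The space $X$ is \emph{invertible} if, for some choice of $p$, there is a self-homeomorphism $\tau$ of $X\setminus\{p\}$, called an \emph{inversion}, such that
\[d(\tau x,\tau y)=\frac{d(x,y)}{|x|\,|y|}.\]

\section{Double Transitivity and Rigidity}\label{S:rigid}

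In this section we show that a $2$-transitive group determines a distance up to scaling and snowflaking. All sets on which kernels are defined are assumed to be infinite.

\subsection{Invariant kernels}
We start with the effect of sending a point to infinity.

\begin{lemma}\label{L:formula}
Suppose $F$ and $F'$ are kernels on $Z$ with the same cross-ratios, and $u\in Z$ satisfies $F'(x,u)=1$ for all $x\neq u$. Then there is $c>0$ such that, for distinct $x,y\in Z\setminus\{u\}$,
\[F'(x,y)=c\,\frac{F(x,y)}{F(x,u)\,F(y,u)}.\]
\end{lemma}

\begin{proof}
Put $q(x,y):=F'(x,y)F(x,u)F(y,u)/F(x,y)$. The equality $[x,y,z,u]_{F'}=[x,y,z,u]_F$ says that $q(x,z)=q(y,z)$. Since $q$ is symmetric, it is constant.
\end{proof}

\begin{remark}\label{R:sim}
Let $(X,d)$ and $(X',d')$ be unbounded, and let $g:\hat X\to\hat X'$ be a bijection that preserves cross-ratios. Apply Lemma~\ref{L:formula} to $F=d$, $F'(x,y)=d'(gx,gy)$, and $u=g^{-1}(\infty)$. If $u=\infty$, we find that $g$ is a similarity from $X$ to $X'$. If $u=p$ and $X'=X$, we find that $d(gx,gy)=c\,d(x,y)/(|x|\,|y|)$ whenever $x,y\in X\setminus\{p\}$.
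\end{remark}

The next lemma is the key to this section.

\begin{lemma}\label{L:constant}
Suppose a group $\Gamma$ acts $2$-transitively on $\hat X$ and preserves the cross-ratios of a normalized kernel $F$. If $\Gamma_\infty$ preserves $F$ itself, then $F$ is constant on pairs of distinct points of $X$.
\end{lemma}

\begin{proof}
Given $u\in\hat X$, choose $g\in\Gamma$ with $gu=\infty$, and define $F_u(x,y):=F(gx,gy)$. Because $\Gamma_\infty$ preserves $F$, the kernel $F_u$ does not depend on the choice of $g$. Consequently,
\[F_{\gamma u}(\gamma x,\gamma y)=F_u(x,y)\qquad\text{for all }\gamma\in\Gamma.\]
By Lemma~\ref{L:formula}, there is $c(u)>0$ such that $F_u(x,y)=c(u)F(x,y)/(F(x,u)F(y,u))$ for $x,y\neq u$. Hence, for distinct $u,v,y\in\hat X$,
\begin{equation}\label{E:identity}
F_u(v,y)\,F_v(u,y)=\frac{c(u)\,c(v)}{F(u,v)^2}.
\end{equation}
The left side is a $\Gamma$-invariant function of $(u,v,y)$, and the right side does not involve $y$. By $2$-transitivity, the right side therefore has the same value for all $u\neq v$. Taking $v=\infty$ shows that $c$ is constant on $X$. Taking $u,v\in X$ then gives the lemma.
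\end{proof}

\begin{corollary}\label{C:contraction}
Suppose $(X,d)$ is unbounded. If a group $\Gamma$ acts $2$-transitively on $\hat X$ and preserves cross-ratios, then $\Gamma_\infty$ contains a similarity of factor less than $1$.
\end{corollary}

\begin{proof}
By Remark~\ref{R:sim}, the group $\Gamma_\infty$ acts by similarities. If all of them were isometries, Lemma~\ref{L:constant} would make $d$ constant on pairs of distinct points, and $X$ would be bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rigid}}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Call the group $\Gamma$. Each $h\in\Gamma_\infty$ is a similarity for both $d$ and $d'$, and its factors $\lambda(h)$ and $\lambda'(h)$ define two homomorphisms $\Gamma_\infty\to(0,\infty)$. By Banach's fixed point theorem, $\lambda(h)<1$ if and only if the sequences $(h^kx)_{k\geq0}$, for $x\in X$, all converge to one point of $X$. This condition is topological, so
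\[\lambda(h)<1\iff\lambda'(h)<1.\]
Corollary~\ref{C:contraction} provides $h_0$ with $\lambda(h_0)<1$. Apply the above equivalence to $h^mh_0^{-k}$, for integers $k$ and $m\geq1$. It shows that
\[\frac{\log\lambda(h)}{\log\lambda(h_0)}\qquad\text{and}\qquad\frac{\log\lambda'(h)}{\log\lambda'(h_0)}\]
exceed the same rational numbers $k/m$, and so they are equal. Thus $\lambda=(\lambda')^\alpha$ for some $\alpha>0$. The normalized kernel $d/(d')^\alpha$ now satisfies the assumptions of Lemma~\ref{L:constant}, so it is constant on $X$.
\end{proof}

\section{M\"obius Groups and Symmetric Spaces}\label{S:group}

Until Section~\ref{s:proof}, we assume that $X$ is as in Theorem~\ref{T:main} and that $G:=\Mob(\hat X)$ is $2$-transitive. Our goal is to show that the identity component of $G$ is the connected isometry group of a rank-one symmetric space.

\subsection{Compactness and fixed points}

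\begin{lemma}\label{L:compact}
The space $\hat X$ is compact, and $s$ is a distance inducing its topology.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:contraction} and completeness, $X$ has a dilation of factor less than $1$. Its powers carry any closed ball homeomorphically onto a closed subset of a compact neighborhood of the fixed point. Thus $X$ is proper, and $\hat X$ is compact.

Some element of $G$ sends $p$ to $\infty$. By Remark~\ref{R:sim}, the function $d(x,y)/(|x|\,|y|)$ therefore satisfies the triangle inequality. That is,
\[d(x,y)\,|z|\leq d(x,z)\,|y|+d(z,y)\,|x|,\]
and this is clear if one of the points is $p$. Add to this the triangle inequality for $d$, and divide by $(1+|x|)(1+|y|)(1+|z|)$. The result is the triangle inequality for $s$ on $X$. It extends to $\hat X$ because $s(x,y)\to s(x,\infty)$ as $y\to\infty$. Lastly, the identity map $\hat X\to(\hat X,s)$ is continuous, hence a homeomorphism.
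\end{proof}

We give $G$ the topology of uniform convergence on $(\hat X,s)$. It is then a second countable topological group acting continuously on $\hat X$, and it is closed in the homeomorphism group of $\hat X$. By the Arzel\`a--Ascoli theorem, a set $E\subset G$ is relatively compact if and only if $E\cup E^{-1}$ is equicontinuous.

For $g\in G$ and $x,y,z,w\in\hat X$, invariance of cross-ratios gives
\[s(gx,gy)\,s(gz,gw)\,s(x,z)\,s(y,w)=s(x,y)\,s(z,w)\,s(gx,gz)\,s(gy,gw).\]
This holds trivially when two of the points coincide. Since $s\leq1$, we obtain
\begin{equation}\label{E:ineq}
s(gx,gy)\,s(gz,gw)\,s(x,z)\,s(y,w)\leq s(x,y).
\end{equation}
We draw two consequences from this inequality.

\begin{lemma}\label{L:lc}
The identity of $G$ has a compact neighborhood $U$ that contains no transitive subgroup.
\end{lemma}

\begin{proof}
Fix three points of $\hat X$ whose mutual distances are at least $3\ep>0$, and put
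\[U:=\{g\in G\mid s(gx,x)\leq\ep\text{ for all }x\in\hat X\}.\]
This is a closed symmetric neighborhood of the identity, and it contains no transitive subgroup. Let $x,y\in\hat X$. A ball of radius $\ep$ contains at most one of the three points, so we can choose distinct $z,w$ among them with $s(x,z)\geq\ep$ and $s(y,w)\geq\ep$. For $g\in U$ we also have $s(gz,gw)\geq\ep$. Now \eqref{E:ineq} gives $s(gx,gy)\leq\ep^{-3}s(x,y)$. Thus $U$ is equicontinuous, and hence compact.
\end{proof}

\begin{lemma}\label{L:fixed}
Suppose $a,g\in G$. If $\{a^k\}_{k\geq0}$ is not equicontinuous at $u\in\hat X$, and $\{a^kga^{-k}\}_{k\geq0}$ is relatively compact, then $gu=u$.
\end{lemma}

\begin{proof}
There are points $x_i\to u$, integers $k_i\geq0$, and $\eta>0$ with $s(a^{k_i}x_i,a^{k_i}u)\geq\eta$. The maps $a^kg^{-1}a^{-k}$ are uniformly equicontinuous and send $a^kgx$ to $a^kx$. Therefore, there is $\eta'>0$ with $s(a^{k_i}gx_i,a^{k_i}gu)\geq\eta'$ for all $i$. Applying \eqref{E:ineq} to the map $a^{k_i}$ and the points $x_i,u,gx_i,gu$, we get
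\[\eta\,\eta'\,s(x_i,gx_i)\,s(u,gu)\leq s(x_i,u).\]
In the limit, $s(u,gu)^2=0$.
\end{proof}

\subsection{Lie structure}
We need two general results about locally compact groups. The first is a consequence of Baire's theorem \cite[Chapter II, Theorem 3.2]{Hel01}. The second is the Gleason--Yamabe theorem \cite[Section 1.1]{Tao14}.

\begin{fact}\label{F:lc}
Suppose $\Gamma$ is a second countable locally compact group.
\begin{enumerate}
\item[(a)] If $\Gamma$ acts continuously and transitively on a locally compact Hausdorff space, then the orbit maps are open.
\item[(b)] For each neighborhood $U$ of the identity, there are an open subgroup $\Gamma'$ of $\Gamma$ and a compact normal subgroup $W$ of $\Gamma'$ such that $W\subset U$ and $\Gamma'/W$ is a Lie group.
\end{enumerate}
\end{fact}

Recall also that a non-trivial normal subgroup of a $2$-transitive permutation group is transitive. Indeed, if $v$ moves some point, then the conjugates of $v$ take any point to any other. Let $L$ denote the identity component of $G$.

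\begin{lemma}\label{L:Lie}
The group $L$ is a Lie group, it is open in $G$, and it is $2$-transitive.
\end{lemma}

\begin{proof}
We first check that every open subgroup $\Gamma'$ of $G$ is $2$-transitive. For $u\in\hat X$, the closed subgroup $G_u$ acts transitively on $\hat X\setminus\{u\}$. This space is homeomorphic to $X$, and so it is connected. By Fact~\ref{F:lc}(a), the orbits of $\Gamma'_u$ in it are open, so there is only one. Since $u$ was arbitrary, $\Gamma'$ is $2$-transitive.

Now apply Fact~\ref{F:lc}(b) to $G$, with $U$ as in Lemma~\ref{L:lc}. The normal subgroup $W$ of $\Gamma'$ is not transitive, so it is trivial. Thus $\Gamma'$ is a Lie group. Its identity component $L$ is open in $G$, and hence $2$-transitive.
\end{proof}

\begin{lemma}\label{L:normal}
No non-trivial normal subgroup of $L$ is compact or abelian.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:contraction}, there is a dilation $h\in L_\infty$ of factor less than $1$. Let $o\in X$ be its fixed point. For $x\in X\setminus\{o\}$ we have $h^{-k}x\to\infty$, while $h^k(h^{-k}x)=x$. So $\{h^k\}_{k\geq0}$ is not equicontinuous at $\infty$.

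A non-trivial normal subgroup $V$ of $L$ is transitive, so some $v\in V$ sends $\infty$ to $o$. The maps $h^kvh^{-k}$ lie in $V$, and they too send $\infty$ to $o$. If $V$ is compact, they form a relatively compact set. If $V$ is abelian, then it acts freely, and these maps all equal $v$. In either case Lemma~\ref{L:fixed} says that $v$ fixes $\infty$, which is a contradiction.
\end{proof}

\subsection{Rank one}
Lemma~\ref{L:normal} shows that $L$ is semisimple, with trivial center and no compact factors. The basic structure of such groups is as follows; see \cite[Chapters V, VI, and IX]{Hel01} and \cite[Chapters VI and VII]{Kna02}.

\begin{fact}\label{F:ss}
Suppose $L$ is a non-trivial connected semisimple Lie group with trivial center and no compact factors. Then $L=\Isom(Y)^\circ$ for a symmetric space $Y$ of non-compact type. Let $L=KAN^+$ be an Iwasawa decomposition, $N^-$ the group opposite to $N^+$, and $M$ the centralizer of $A$ in $K$. The subgroups $A$ and $P^\pm:=MAN^\pm$ have these properties.
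\begin{enumerate}
\item[(a)] $A$ is closed and isomorphic to $\mathsf R^r$, where $r\geq1$ is the rank of $Y$.
\item[(b)] $P^+$ and $P^-$ are conjugate, and together they generate $L$.
\item[(c)] For a suitable $a\in A\setminus\{1\}$, the sequence $(a^{\mp k}ga^{\pm k})_{k\geq0}$ converges for every $g\in P^\pm$.
\item[(d)] If $r=1$, then $L/P^+$ is the boundary at infinity $\partial Y$.
\end{enumerate}
\end{fact}

In (c), any element of the open positive Weyl chamber will do, since conjugation by $a^{\mp1}$ fixes $MA$ pointwise and contracts $N^\pm$.

\begin{proposition}\label{P:rank}
For the identity component $L$ of $\Mob(\hat X)$, we have $r=1$. Moreover, the Iwasawa decomposition can be chosen so that $P^+$ fixes $\infty\in\hat X$.
\end{proposition}

\begin{proof}
Since $A\cong\mathsf R^r$ is closed in $G$, no non-trivial subgroup of $A$ is relatively compact in $G$. Therefore, no such subgroup is equicontinuous.

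In particular, one of the families $\{a^k\}_{k\geq0}$ and $\{a^{-k}\}_{k\geq0}$ fails to be equicontinuous at some point. By Lemma~\ref{L:fixed} and (c), one of the groups $P^\pm$ has a fixed point in $\hat X$. By (b), each of them has one, and these two points are distinct because $L$ is transitive. After conjugating the decomposition by an element of the $2$-transitive group $L$, we may assume that $P^+$ fixes $\infty$ and $P^-$ fixes $p$.

Now $A\subset P^+\cap P^-$ acts on $X$ by dilations fixing $p$. Their factors give a continuous homomorphism $A\to(0,\infty)$. Its kernel preserves $s$, so it is equicontinuous, and hence trivial. This forces $r=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{s:proof}
It remains to recall Cartan's list of the rank-one symmetric spaces and the standard description of their boundaries; see \cite{CDKR91,CDKR98} and the summary in \cite[Section 2.1]{PS17}.

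\begin{fact}\label{F:models}
Each $(\Heis,\rho)$ is proper, isometrically homogeneous, and invertible. It has dilations of every factor and contains an isometric copy of $\mathsf R$.

If $Y$ is a rank-one symmetric space of non-compact type and $\xi\in\partial Y$, then there is a homeomorphism from $\partial Y$ onto some $\Heis\cup\{\infty\}$ that sends $\xi$ to $\infty$. Under this homeomorphism, $\Isom(Y)^\circ$ acts $2$-transitively and preserves the cross-ratios of $\rho$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The implication $(2)\Rightarrow(1)$ is immediate. So is $(2)\Rightarrow(3)$, since isometries and inversions for $\rho$ are isometries and inversions for $\rho^\alpha$. We prove $(4)\Rightarrow(2)$, $(3)\Rightarrow(4)$, and $(1)\Rightarrow(2)$.

\medskip
$(4)\Rightarrow(2)$. By Proposition~\ref{P:rank}, the formula $gP^+\mapsto g(\infty)$ defines a continuous equivariant map from $\partial Y=L/P^+$ onto $\hat X$. If it identified two distinct points, then it would be constant, because $L$ is $2$-transitive on $\partial Y$. It is therefore a homeomorphism.

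Using Fact~\ref{F:models}, with $\xi$ the coset $P^+$, we may thus identify $X$ with some $\Heis$ as a topological space, in such a way that $L$ preserves the cross-ratios of both $d$ and $\rho$. Theorem~\ref{T:rigid} gives $d=c\,\rho^\alpha$ with $c,\alpha>0$. The triangle inequality for three equally spaced points on a line gives $2^\alpha\leq2$, so $\alpha\leq1$. A $\rho$-dilation of factor $c^{1/\alpha}$ is then an isometry from $(X,d)$ onto $(\Heis,\rho^\alpha)$.

\medskip
$(3)\Rightarrow(4)$. Let $\tau$ be an inversion at $p$, and choose $y_k\to\infty$. Since $d(\tau y_k,\tau y_l)\leq1/|y_k|+1/|y_l|$, the points $\tau y_k$ converge to some $q\in X$. For every $x\in X\setminus\{p\}$, we have
\[d(\tau x,q)=\lim_{k\to\infty}\frac{d(x,y_k)}{|x|\,|y_k|}=\frac1{|x|}>0.\]
Thus $q$ is not in the image of $\tau$, which means that $q=p$ and $|\tau x|=1/|x|$. It follows that $\tau$ extends to a homeomorphism of $\hat X$ that exchanges $p$ and $\infty$ and preserves $s$. So $\Mob(\hat X)$ contains an element moving $\infty$. The stabilizer of $\infty$ contains $\Isom(X)$, which is transitive on $X$. Hence $\Mob(\hat X)$ is $2$-transitive.

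\medskip
$(1)\Rightarrow(2)$. Let $f:(\Heis,\rho^\alpha)\to X$ be a M\"obius homeomorphism, and choose $w_k$ with $f(w_k)\to\infty$. Since $\Heis$ is proper, $f$ is bounded on bounded sets, and so $w_k\to\infty$. Passing to the limit in
\[[fx,fy,fz,fw_k]_d=[x,y,z,w_k]_{\rho^\alpha},\]
we see that $f$ still preserves cross-ratios when extended by $f(\infty):=\infty$. By Remark~\ref{R:sim}, it is a similarity. Composing it with a suitable dilation of $\Heis$ produces an isometry.
\end{proof}

\end{document}
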